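\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NC}{\operatorname{NC}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The noncrossing partition lattice of a marked surface]{The topology of the noncrossing partition lattice of a marked surface}
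\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the homotopy type of Reading's lattice of noncrossing partitions of a marked surface, and of all its intervals, in arbitrary genus. Ordering arcs by hyperbolic length, we prove that the lattice is shellable, and hence homotopy Cohen--Macaulay. By induction on the rank, cutting the blocks one arc at a time, we show that its homology is a permutation module for the mapping class group. When every boundary component is marked, the number of free summands of this module is a monotone Hurwitz number. This extends Kreweras' Catalan formula for the M\"obius function from discs to surfaces. We also extend his formulas for the numbers of maximal chains and of multichains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The lattice of noncrossing partitions of $d$ points on the boundary of a disc goes back to Kreweras \cite{Kr72}. He counted its multichains, showed that it has $d^{d-2}$ maximal chains, and proved that its M\"obius number is, up to sign, the Catalan number $C_{d-1}$. The last formula has a topological explanation due to Bj\"orner and Edelman \cite{Bj80}: the lattice is shellable, and its proper part is homotopy equivalent to a wedge of $C_{d-1}$ spheres. Shellability was later established for the noncrossing partitions of finite Coxeter groups \cite{ABW07} and of affine Coxeter groups \cite{PS21}. In the affine case it is an ingredient in the proof of the $K(\pi,1)$ conjecture.

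Reading \cite{Re} generalised the lattice in another direction, replacing the disc by a compact oriented surface $S$ with a set $M$ of $d$ marked points on the boundary. The blocks of a partition are now disjoint subsurfaces, taken up to isotopy. He proved that these partitions form a graded lattice $\NC(S,M)$ of rank
\[
n=d-\chi(S).
\]
This raises two questions. Is $\NC(S,M)$ shellable, or at least Cohen--Macaulay? And what becomes of Kreweras' formulas? We do not know of a published conjecture on either question, and to our knowledge neither has been answered for general surfaces. The lattice is almost always infinite, so its M\"obius function is not even defined.

In this paper we answer both questions. Our first result holds for every marked surface.

\begin{theoremA}[Theorem \ref{thm:shelling}, Corollary \ref{cor:intervals}]\label{thmA}
The lattice $\NC(S,M)$ is shellable. For every interval $[P,Q]$ of rank $r\geq 2$, the open interval $(P,Q)$ is homotopy equivalent to a non-empty wedge of $(r-2)$-spheres. The number of spheres is finite if and only if the interval is finite.
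\end{theoremA}

The natural replacement for the M\"obius number is therefore the only non-zero reduced homology group $H(S,M)$ of the proper part of $\NC(S,M)$. It is a module over the mapping class group $\Gamma$ of $S$. Our shelling depends on a hyperbolic metric and does not respect the action of $\Gamma$. A second construction does.

\begin{theoremA}[Theorem \ref{thm:permutation}]\label{thmB}
There is an explicit $\Gamma$-invariant set $\calb$ of maximal chains such that $H(S,M)$ is isomorphic to the permutation module $\Z[\calb]$.
\end{theoremA}

Suppose now that each boundary component contains a marked point. Write $M=\{1,\dots,d\}$ and let $\pi$ be the permutation sending a marked point to the next one along $\partial S$. A factorisation of $\pi$ is \emph{transitive} if its factors generate a group acting transitively on $M$. Let $h(S,M)$ be the number of transitive factorisations
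\[
\pi=(i_1\,j_1)\cdots(i_n\,j_n),\qquad i_t<j_t,\qquad j_1\leq\dots\leq j_n .
\]
Up to the size of the conjugacy class of $\pi$, this is the \emph{monotone Hurwitz number} of Goulden, Guay-Paquet and Novak \cite{GGN13}, for the genus of $S$ and the cycle type of $\pi$. For a disc it equals $C_{d-1}$.

\begin{theoremA}[Theorem \ref{thm:monotone}]\label{thmC}
If every boundary component is marked, then
\[
H(S,M)\;\cong\;(\Z\Gamma)^{h(S,M)}\oplus\bigoplus_{\lambda}\Z[\Gamma/\Gamma_\lambda],
\]
where each subgroup $\Gamma_\lambda$ contains a Dehn twist of infinite order.
\end{theoremA}

The other two formulas of Kreweras extend in the same way. For a permutation $\rho$ of $M$, let $|\rho|$ be $d$ minus the number of cycles of $\rho$.

\begin{theoremA}[Theorem \ref{thm:chains}]\label{thmD}
If every boundary component is marked, then the free $\Gamma$-orbits of multichains $\hat0=P_0\leq\dots\leq P_k=\hat1$ are in bijection with the transitive factorisations $\pi=\rho_1\cdots\rho_k$ such that $|\rho_1|+\dots+|\rho_k|=n$.
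\end{theoremA}

For a disc, Theorem \ref{thmD} is the familiar description of noncrossing partitions by permutations, see \cite{Bi97}. For maximal chains it is closely related to the correspondence of Chang, Haiden and Schroll \cite{CHS} between Hurwitz systems and exceptional dissections of surfaces. Monotone factorisations give the coefficients of the unitary Weingarten function \cite{MN13}. In free probability, the connected versions of these coefficients appear as a M\"obius function for a convolution of partitioned permutations \cite{CMSS07,BCGLS}. Theorem \ref{thmC} realises them in the homology of a lattice of subsurfaces.

Our proofs use Hatcher's surgery of arcs \cite{Ha91}, a shortest arc argument in the spirit of Thomassen's three-path condition \cite{Th90}, the chain labellings of Bj\"orner and Wachs \cite{BWac83}, and the complementation argument of Bj\"orner and Walker \cite{BWal83}. We do not treat the second family of posets in \cite{Re}, attached to symmetric surfaces with double points.

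Section \ref{sec:prelim} fixes notation and recalls the results we need. In Section \ref{sec:arcs} we describe noncrossing partitions by systems of arcs and prove an exchange property. The shelling is constructed in Section \ref{sec:shelling} and the permutation basis in Section \ref{sec:basis}. In Section \ref{sec:factorisations} we relate chains to factorisations.

\section{Preliminaries}\label{sec:prelim}

Homology has integer coefficients. Permutations are composed from right to left. Topological properties of a poset are those of its order complex.

\subsection{Marked surfaces}\label{sub:surfaces}

A \emph{marked surface} $(S,M)$ is a compact connected oriented surface $S$ together with a non-empty finite set $M=\{1,\dots,d\}\subset\partial S$. Boundary components without marked points are allowed. We assume $n=d-\chi(S)\geq1$, which excludes only the disc with one marked point. The \emph{mapping class group} $\Gamma$ consists of the homeomorphisms of $S$ fixing $\partial S$ pointwise, up to isotopy relative to $\partial S$.

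An \emph{arc} is a path with endpoints in $M$ which is not null-homotopic, is simple except that its endpoints may coincide, and otherwise lies in the interior of $S$. Arcs parallel to the boundary are allowed. Arcs are considered up to isotopy fixing the endpoints. Two arcs are \emph{compatible} if they have representatives with disjoint interiors. An \emph{arc system} is a set of pairwise compatible arcs.

We use the following standard facts, see \cite{Ep66} and \cite[Chapters 1--3]{FM12}.
\begin{enumerate}[\rm(S1)]
\item Homotopic arcs are isotopic. The arcs of an arc system can be drawn with pairwise disjoint interiors, uniquely up to isotopy.
\item The surface $S$ has a hyperbolic metric with strictly convex boundary. In such a metric each arc has a unique geodesic representative. These representatives are simple, and they minimise the number of crossings of any two arcs. Only finitely many arcs have length below a given bound.
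\item The Dehn twist about a simple closed curve which is not null-homotopic has infinite order in $\Gamma$.
\item If every boundary component is marked, then $\Gamma$ acts faithfully on the fundamental groupoid $\pi_1(S,M)$.
\end{enumerate}

Two lifts of arcs to the universal cover $\widetilde S$ are \emph{linked} if their four endpoints are distinct and the endpoints of one lie on different sides of the other. This depends only on the endpoints. Lifts of compatible arcs are never linked, and neither are two lifts of the same arc.

\subsection{Noncrossing partitions}

Choose pairwise disjoint closed intervals $I_m\subset\partial S$ around the marked points $m$. The \emph{frontier} of a subsurface $X\subset S$ is the closure of $\partial X\setminus\partial S$. The \emph{complementary regions} of $X$ are the components of the closure of $S\setminus X$. Such a region is \emph{inner} if it does not meet $\partial S$.

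\begin{definition}\label{def:nc}
A \emph{noncrossing partition} of $(S,M)$ is the isotopy class, relative to $\partial S$, of a compact subsurface $X$ with $X\cap\partial S=I_1\cup\dots\cup I_d$ such that
\begin{enumerate}[\rm(1)]
\item each component of $X$, called a \emph{block}, contains a marked point;
\item no inner complementary region of $X$ is a disc or an annulus.
\end{enumerate}
We write $P\leq Q$ if some representative of $P$ is contained in a representative of $Q$. The resulting poset is $\NC(S,M)$.
\end{definition}

This is a thickened form of the definition in \cite[Section 2]{Re}. Blocks which are points or arcs there have been thickened to discs, and all blocks have been pushed off $\partial S$ away from the marked points. Given (1), condition (2) says that the circles in the frontier are not null-homotopic and are pairwise non-isotopic.

A block is \emph{trivial} if it is a disc with one marked point. In the least element $\hat0$ all blocks are trivial. The greatest element $\hat1$ is obtained from $S$ by removing a collar of the part of $\partial S$ outside the intervals $I_m$. We say that an arc $\alpha$ \emph{lies in} $P$, and write $\alpha\in P$, if it can be drawn inside a representative of $P$.

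\begin{theorem}[{\cite[Section 2]{Re}}]\label{thm:reading}
The poset $\NC(S,M)$ is a graded lattice with rank function $\rk P=d-\chi(P)$. We have $P\leq Q$ if and only if every arc lying in $P$ lies in $Q$.
\end{theorem}

Give $\partial X$ the boundary orientation. Each interval $I_m$ is followed on $\partial X$ by a component $b_m(P)$ of the frontier, which ends at some interval $I_{\pi_P(m)}$. This defines a permutation $\pi_P$ of $M$, with $\pi_{\hat0}=\mathrm{id}$. We also regard $b_m(P)$ as a path from $m$ to $\pi_P(m)$.

If $b_m(P)$ is null-homotopic, then together with $I_m$ it bounds a disc. This disc contains no further component of the frontier, so it is a trivial block. Hence $b_m(P)$ defines an arc whenever the block of $m$ is not trivial. This arc lies in $P$, and it is compatible with every arc lying in $P$ because it runs along the frontier.

\subsection{Shellings}\label{sub:shellings}

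A \emph{shelling} of a bounded graded poset of finite rank is a well-ordering of its maximal chains with the following property. Whenever $c'$ precedes $c$, there is a chain $c''$ preceding $c$ which differs from $c$ in exactly one element and satisfies $c'\cap c\subseteq c''\cap c$.

We allow infinite posets, as in \cite[Section 1]{Bj84}. Intervals of a shellable poset are shellable. The proper part of a shellable poset of rank $r\geq2$ is homotopy equivalent to a possibly empty wedge of $(r-2)$-spheres.

For $Q\in\NC(S,M)$ of rank $r\geq1$, put $H(Q)=\widetilde H_{r-2}\big((\hat0,Q)\big)$. This is the homology in the top dimension, so it is a group of cycles. We view it as a subgroup of the free abelian group on the maximal chains of $[\hat0,Q]$. For $r=1$ it is $\Z$, and we also put $H(\hat0)=\Z$. We write $H(S,M)=H(\hat1)$.

\section{Noncrossing partitions in terms of arc systems}\label{sec:arcs}

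For $P\in\NC(S,M)$, let $\Pi(P)\subseteq\pi_1(S,M)$ be the subgroupoid of classes of paths contained in a representative of $P$. We first check that it detects the arcs lying in $P$.

\begin{lemma}\label{lem:groupoid}
Let $X$ represent $P$, and let $\sigma$ be an arc system whose arcs have classes in $\Pi(P)$. Then the arcs of $\sigma$ can be drawn in $X$ with disjoint interiors. In particular, an arc lies in $P$ if and only if its class belongs to $\Pi(P)$.
\end{lemma}

\begin{proof}
A null-homotopic boundary circle of $X$ contains some $I_m$, so the disc which it bounds lies on the side of $X$. Therefore the blocks are $\pi_1$-injective, and the components of the preimage of $X$ in $\widetilde S$ are simply connected.

Give each block a hyperbolic metric with strictly convex boundary, and represent the classes of $\sigma$ by geodesics in $X$. If two distinct lifts of these geodesics met at an interior point, they would cross exactly once, transversally, and so they would be linked in $\widetilde S$. This is impossible. Hence the geodesics are simple and have disjoint interiors. By (S1) they represent the given arcs.
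\end{proof}

\begin{definition}
For an arc system $\sigma$, let $N(\sigma)$ be a regular neighbourhood of the union of $M$ and the arcs of $\sigma$, meeting $\partial S$ in the intervals $I_m$. Add to $N(\sigma)$ all inner complementary regions which are discs or annuli. The result is a noncrossing partition, denoted by $\gen\sigma$.
\end{definition}

\begin{lemma}\label{lem:span}
Let $\sigma$ be an arc system.
\begin{enumerate}[\rm(1)]
\item $\gen\sigma$ is the least noncrossing partition in which all arcs of $\sigma$ lie.
\item If $\alpha$ is compatible with $\sigma$ and $\alpha\notin\gen\sigma$, then $\gen{\sigma\cup\{\alpha\}}$ covers $\gen\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the arcs of $\sigma$ lie in a partition represented by $X$. By Lemma \ref{lem:groupoid} and (S1), we may assume that $N(\sigma)\subseteq X$. Let $R$ be an inner disc or annulus complementary to $N(\sigma)$. If $R\not\subseteq X$, then $R$ contains an inner complementary region of $X$. That region is planar and is neither a disc nor an annulus, so it has at least three boundary circles. As it lies in a disc or an annulus, one of them is null-homotopic. This is impossible for a frontier circle of $X$. Hence $R\subseteq X$.

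(2) We have $\chi(N(\sigma))=d-|\sigma|$. So $\rk\gen\sigma$ equals $|\sigma|$ minus the number of inner discs complementary to $N(\sigma)$. Adding an arc does not decrease the number of these discs, so it raises the rank by at most one. Since $\gen\sigma<\gen{\sigma\cup\{\alpha\}}$, the claim follows from Theorem \ref{thm:reading}.
\end{proof}

From now until the end of Section \ref{sec:shelling} we fix a metric as in (S2), and identify arcs with their geodesic representatives. We write $|\alpha|$ for the length of $\alpha$. The following surgery is the one used in \cite{Ha91}.

\begin{lemma}\label{lem:surgery}
Let $\alpha$ and $\gamma$ be arcs which cross. Let $\alpha_0$ be the segment of $\alpha$ from one of its ends to its first crossing $x$ with $\gamma$. Let $\gamma_1,\gamma_2$ be the two parts into which $x$ divides $\gamma$. Then the paths $\alpha_0\cup\gamma_i$ represent arcs $\delta_1,\delta_2$ with the following properties.
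\begin{enumerate}[\rm(1)]
\item $\delta_i$ is compatible with $\gamma$, and $|\delta_i|<|\alpha_0|+|\gamma_i|$.
\item $\delta_i$ has fewer crossings with $\alpha$ than $\gamma$ has. If $\beta$ is compatible with $\alpha$, then $\delta_i$ has at most as many crossings with $\beta$ as $\gamma$ has.
\item If $\alpha,\gamma\in Q$, then $\delta_1,\delta_2\in Q$.
\item If $\gamma\notin P$, then $\delta_1\notin P$ or $\delta_2\notin P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interior of $\alpha_0$ misses $\gamma$, so the path $\alpha_0\cup\gamma_i$ is simple. The lifts of $\alpha$ and $\gamma$ through a lift of $x$ are linked. In particular they have distinct endpoints, so the path is not null-homotopic.

(1) Push $\gamma_i$ off $\gamma$ to the side from which $\alpha_0$ arrives. This gives a representative of $\delta_i$ whose interior misses $\gamma$. The inequality is strict because the path has a corner at $x$.

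(2) After pushing $\alpha_0$ off $\alpha$ towards $\gamma_i$, the path crosses $\alpha$ only in the interior of $\gamma_i$, and the crossing at $x$ has disappeared. An arc $\beta\neq\alpha$ compatible with $\alpha$ does not cross $\alpha_0$. Both claims now follow from (S2).

(3) Draw $\alpha$ and $\gamma$ in a representative $X$ of $Q$, and lift them so that they have the same endpoints as the two linked geodesic lifts. The new lifts must meet. So all four endpoints lie in one component of the preimage of $X$. Thus the class of $\delta_i$ belongs to $\Pi(Q)$, and Lemma \ref{lem:groupoid} applies.

(4) With suitable orientations, $\gamma$ is the product of $\delta_1$ and $\delta_2$ in $\pi_1(S,M)$. Apply Lemma \ref{lem:groupoid} again.
\end{proof}

For an arc system $\sigma$ and a partition $Q\geq\gen\sigma$, put
\[
A(\sigma,Q)=\{\alpha \mid \alpha\in Q,\ \alpha\notin\gen\sigma,\ \alpha\text{ is compatible with }\sigma\}.
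\]

\begin{lemma}\label{lem:extension}
If $\gen\sigma<Q$, then $A(\sigma,Q)$ is not empty. Consequently every noncrossing partition has the form $\gen\tau$ for an arc system $\tau$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:reading} there is an arc $\gamma\in Q$ with $\gamma\notin\gen\sigma$. Choose one having the fewest crossings with $\sigma$. If it crossed an arc $\alpha$ of $\sigma$, then Lemma \ref{lem:surgery}(2)--(4) would give such an arc with fewer crossings. So $\gamma\in A(\sigma,Q)$. For the second statement, start from the empty system and add arcs one at a time.
\end{proof}

Choose a total order $\prec$ on the arcs such that $|\alpha|<|\beta|$ implies $\alpha\prec\beta$. By (S2) it is a well-order. The following exchange property is the main step towards the shelling.

\begin{proposition}\label{prop:exchange}
Suppose that $\alpha\in A(\sigma,Q)$ is not the least element of $A(\sigma,Q)$. Then there is an arc $\beta\in A(\sigma,Q)$ with $\beta\prec\alpha$ which is compatible with $\alpha$.
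\end{proposition}

\begin{proof}
Let $\gamma$ be the least element of $A(\sigma,Q)$. If $\gamma$ is compatible with $\alpha$, take $\beta=\gamma$. Otherwise, follow each of $\alpha$ and $\gamma$ from each of its two ends up to its first crossing with the other arc. Let $s$ be the smallest length of these four segments. Every crossing then divides each of $\alpha$ and $\gamma$ into two parts of length at least $s$.

Suppose that a segment $\alpha_0$ of $\alpha$ attains the length $s$. The arcs of Lemma \ref{lem:surgery} then satisfy
\[
|\delta_i|<s+|\gamma_i|\leq|\gamma| .
\]
They lie in $Q$, and they are compatible with $\sigma$ since $\alpha$ and $\gamma$ both are. At least one of them does not lie in $\gen\sigma$. This contradicts the choice of $\gamma$.

So the length $s$ is attained on $\gamma$. Apply Lemma \ref{lem:surgery} with the roles of $\alpha$ and $\gamma$ exchanged. The same reasoning gives an arc $\beta\in A(\sigma,Q)$ with $|\beta|<|\alpha|$. By part (1) of that lemma, $\beta$ is compatible with $\alpha$.
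\end{proof}

\section{The existence of a shelling}\label{sec:shelling}

We label each maximal chain by an ordered arc system. The label of a cover depends on the part of the chain below it, as in \cite{BWac83}.

\begin{definition}\label{def:labels}
Let $c=(\hat0=P_0<P_1<\dots<P_n=\hat1)$ be a maximal chain. Put $\sigma_0=\emptyset$ and define recursively
\[
\alpha_t=\min A(\sigma_{t-1},P_t),\qquad \sigma_t=\sigma_{t-1}\cup\{\alpha_t\}.
\]
We call $(\alpha_1,\dots,\alpha_n)$ the \emph{label sequence} of $c$. An index $t$ is a \emph{descent} of $c$ if $\alpha_{t+1}\prec\alpha_t$.
\end{definition}

By induction, Lemmas \ref{lem:extension} and \ref{lem:span} show that $\alpha_t$ exists and that $P_t=\gen{\sigma_t}$. In particular, the labels are distinct and they determine $c$. We order the maximal chains lexicographically by their label sequences. This is a well-order.

\begin{lemma}\label{lem:descent}
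Let $c'$ precede $c$. Let $i$ be the first rank at which they differ, and let $l>i$ be the first later rank at which they agree. Then $c$ has a descent $t$ with $i\leq t<l$.
\end{lemma}

\begin{proof}
Suppose instead that $\alpha_i\prec\dots\prec\alpha_l$. We show by descending induction that
\begin{equation}\label{eq:greedy}
\alpha_t=\min A(\sigma_{t-1},P_l)\qquad\text{for } i\leq t\leq l.
\end{equation}
For $t=l$ this is the definition of $\alpha_l$. Assume that it holds for $t+1$ and fails for $t$. By Proposition \ref{prop:exchange} there is an arc $\beta\in A(\sigma_{t-1},P_l)$ with $\beta\prec\alpha_t$ which is compatible with $\alpha_t$. There are two cases.

\emph{Case 1.} If $\beta\in P_t$, then $\beta\in A(\sigma_{t-1},P_t)$. This contradicts the definition of $\alpha_t$.

\emph{Case 2.} If $\beta\notin P_t$, then $\beta\in A(\sigma_t,P_l)$. The induction hypothesis gives $\alpha_{t+1}\preceq\beta\prec\alpha_t$, contrary to our assumption.

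This proves \eqref{eq:greedy}. But $c'$ has the same first $i-1$ labels as $c$, and its $i$-th label is an element of $A(\sigma_{i-1},P_l)$ preceding $\alpha_i$. This contradicts \eqref{eq:greedy} for $t=i$.
\end{proof}

\begin{theorem}\label{thm:shelling}
The lexicographic order on maximal chains is a shelling of $\NC(S,M)$.
\end{theorem}

\begin{proof}
Let $c'$ precede $c$, and let $t$ be a descent given by Lemma \ref{lem:descent}. Then $P_t$ does not belong to $c'$. Put
\[
P''=\gen{\sigma_{t-1}\cup\{\alpha_{t+1}\}}.
\]
By Lemma \ref{lem:span}, $P''$ covers $P_{t-1}$ and lies below $P_{t+1}$. It differs from $P_t$ because $\alpha_{t+1}\notin P_t$. Let $c''$ be obtained from $c$ by replacing $P_t$ with $P''$. Its first $t-1$ labels are those of $c$, and its $t$-th label is at most $\alpha_{t+1}\prec\alpha_t$. So $c''$ precedes $c$, and $c'\cap c\subseteq c\setminus\{P_t\}=c''\cap c$.
\end{proof}

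Each maximal chain also lies on an explicit sphere. Let $\Delta=\sigma_n$ be the set of labels of $c$. Then $\gen\Delta$ has rank $n=|\Delta|$. Adding one arc raises the rank by at most one, so $\rk\gen\tau=|\tau|$ for every $\tau\subseteq\Delta$. If $\gen\tau=\gen{\tau'}$, then this partition also equals $\gen{\tau\cup\tau'}$, and comparing ranks gives $\tau=\tau'$. Hence
\begin{equation}\label{eq:boolean}
\tau\longmapsto\gen\tau
\end{equation}
is an injective map from the Boolean lattice of $\Delta$ to $\NC(S,M)$. It preserves order and rank, and its image contains $c$.

\begin{corollary}\label{cor:intervals}
If $[P,Q]$ is an interval of rank $r\geq2$, then $(P,Q)$ is homotopy equivalent to a non-empty wedge of $(r-2)$-spheres. The number of spheres is finite if and only if $[P,Q]$ is finite.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:shelling}, $(P,Q)$ is homotopy equivalent to a wedge of $(r-2)$-spheres. Let $P<R<Q$, and choose a maximal chain through $P$, $R$ and $Q$. The map \eqref{eq:boolean} then yields a simplicial $(r-2)$-sphere in $(P,Q)$ with $R$ as a vertex. So every element of $(P,Q)$ occurs in the support of a cycle of top dimension. In particular the group of such cycles is non-zero. If it is finitely generated, then only finitely many elements occur, and the interval is finite. The converse is clear.
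\end{proof}

For a permutation $w$ of $\{1,\dots,n\}$, let $c_w$ be the maximal chain whose element of rank $t$ is $\gen{\{\alpha_{w(1)},\dots,\alpha_{w(t)}\}}$. The fundamental cycle of the sphere given by \eqref{eq:boolean} is $z(c)=\sum_w\operatorname{sgn}(w)\,c_w$.

\begin{corollary}
The cycles $z(c)$, where $c$ runs through the maximal chains with decreasing label sequence, form a basis of $H(S,M)$.
\end{corollary}

\begin{proof}
Let $c$ have decreasing labels, let $w\neq\mathrm{id}$, and let $t$ be the first index moved by $w$. Then $c_w$ has the same first $t-1$ labels as $c$, and its $t$-th label is at most $\alpha_{w(t)}\prec\alpha_t$. So $c$ is the last chain occurring in $z(c)$, and it has coefficient one. Hence these cycles are linearly independent.

Now let $c$ be the last chain occurring in a non-zero cycle. For each $0<t<n$, the cycle contains another chain differing from $c$ exactly at rank $t$. By Lemma \ref{lem:descent}, every such $t$ is a descent of $c$. Subtracting a multiple of $z(c)$ therefore gives a cycle supported on earlier chains. Since the chains are well-ordered, this process terminates.
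\end{proof}

\section{Cutting blocks and a permutation basis}\label{sec:basis}

We now give a description of $H(S,M)$ which uses no metric. For $Q\neq\hat0$, let $m(Q)$ be the largest marked point whose block in $Q$ is not trivial, and put
\[
b(Q)=b_{m(Q)}(Q).
\]

\begin{definition}
Let $\calb(Q)$ be the set of maximal chains $\hat0=P_0<\dots<P_r=Q$ of $[\hat0,Q]$ such that $b(P_t)\notin P_{t-1}$ for all $1\leq t\leq r$. Put $\calb=\calb(\hat1)$.
\end{definition}

Read from the top, such a chain cuts the blocks one step at a time, and each cut severs the distinguished arc of the current frontier. Since $\Gamma$ fixes the marked points, we have $b(fQ)=f\,b(Q)$ for $f\in\Gamma$. So $\calb$ is $\Gamma$-invariant.

The next lemma is an instance of homotopy complementation \cite{BWal83}.

\begin{lemma}\label{lem:complement}
Let $Q\neq\hat0$, and let $C$ be the set of partitions $P$ covered by $Q$ such that $b(Q)\notin P$. For a cycle in $H(Q)$ and $P\in C$, keep the chains through $P$ and delete $Q$ from them. This defines an isomorphism
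\[
H(Q)\longrightarrow\bigoplus_{P\in C}H(P).
\]
\end{lemma}

\begin{proof}
Let $r=\rk Q$. If $r=1$, then $C=\{\hat0\}$ and the claim is clear. Assume that $r\geq2$, and let $B=\gen{\{b(Q)\}}$. This is an element of rank one. Put $K=(\hat0,Q)$ and $K'=K\setminus C$.

Let $P\in K'$, and write $P=\gen\sigma$ using Lemma \ref{lem:extension}. The arc $b(Q)$ is compatible with $\sigma$. So by Lemma \ref{lem:span}, the join $P\vee B=\gen{\sigma\cup\{b(Q)\}}$ equals or covers $P$. Since $P\notin C$, it follows that $P\vee B\neq Q$. Moreover $b(Q)$ lies in $P\vee B$, so $P\vee B\in K'$. The inequalities $P\leq P\vee B\geq B$ now show that $K'$ is contractible.

Therefore $H(Q)\cong H_{r-2}(K,K')$. The elements of $C$ are maximal in $K$. Hence the relative chain complex is the direct sum, over $P\in C$, of the augmented chain complexes of $(\hat0,P)$, shifted by one. This gives the stated isomorphism.
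\end{proof}

\begin{theorem}\label{thm:permutation}
Restricting a cycle to the chains in $\calb$ is an isomorphism of $\Gamma$-modules $H(S,M)\to\Z[\calb]$.
\end{theorem}

\begin{proof}
With $C$ as in Lemma \ref{lem:complement}, deleting $Q$ identifies $\calb(Q)$ with the disjoint union of the sets $\calb(P)$ for $P\in C$. By that lemma and induction on the rank, restriction is an isomorphism $H(Q)\to\Z[\calb(Q)]$ for every $Q$. For $Q=\hat1$ it is equivariant, because $\calb$ is invariant.
\end{proof}

\begin{example}\label{ex:annulus}
Let $S$ be an annulus with one marked point on each boundary component. Then $n=2$ and $\Gamma\cong\Z$. The elements of rank one are given by the two loops parallel to the boundary, which are fixed by $\Gamma$, and by the arcs joining the two marked points, which form one free orbit. The arc $b(\hat1)$ is one of the loops. So $H(S,M)\cong\Z\Gamma\oplus\Z$.
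\end{example}

\section{Chains and factorisations of permutations}\label{sec:factorisations}

In this section we assume that every boundary component of $S$ contains a marked point. The permutation $\pi$ of the introduction is $\pi_{\hat1}$.

Let $c=(\hat0=P_0\leq P_1\leq\dots\leq P_k=\hat1)$ be a multichain. Put
\[
\rho_t=\pi_{P_{t-1}}^{-1}\pi_{P_t},\qquad\text{so that}\qquad\pi=\rho_1\cdots\rho_k .
\]
These permutations depend only on the $\Gamma$-orbit of $c$.

Working down from the top, choose representatives $X_0\subset\dots\subset X_k$ whose frontiers meet only at the ends of the intervals $I_m$. Write $b_m^t$ for the frontier arc of $X_t$ which follows $I_m$. The \emph{pieces of level $t$} are the components of the closure of $X_t\setminus X_{t-1}$. Their boundary consists of frontier circles and of polygons. There is one polygon for each cycle $(m_1\,\cdots\,m_s)$ of $\rho_t$, including fixed points, namely
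\begin{equation}\label{eq:polygon}
b^t_{m_1}\,(b^{t-1}_{m_2})^{-1}\,b^t_{m_2}\,(b^{t-1}_{m_3})^{-1}\cdots b^t_{m_s}\,(b^{t-1}_{m_1})^{-1},
\end{equation}
with paths read from left to right. Indeed, $b^t_m$ and $b^{t-1}_{\rho_t(m)}$ end at the same point.

\begin{lemma}\label{lem:stabiliser}
If all pieces are discs, then the stabiliser of $c$ in $\Gamma$ is trivial. Otherwise it contains a Dehn twist of infinite order.
\end{lemma}

\begin{proof}
Suppose that all pieces are discs. Then there are no frontier circles, since such a circle would bound a piece. So the intervals $I_m$ and the arcs $b^t_m$ form the $1$-skeleton of a cell decomposition of $X_k$, which is a deformation retract of $S$. Hence the paths $b^t_m$ generate $\pi_1(S,M)$. A mapping class fixing $c$ fixes the classes of all these paths, so it is trivial by (S4).

Suppose that a piece $R$ is not a disc. We claim that no boundary circle of $R$ is null-homotopic in $S$. This is known for frontier circles. A polygon \eqref{eq:polygon} touches $\partial S$ at its corners. So if it bounded a disc, that disc would lie on the side of $R$ and would contain $R$. Any further boundary circle of $R$ would lie in the interior of the disc, and would be a null-homotopic frontier circle. Thus $R$ would be the disc itself, a contradiction.

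The Dehn twist about a curve in the interior of $R$ parallel to a boundary circle therefore has infinite order, by (S3). It preserves every $X_t$.
\end{proof}

\begin{theorem}\label{thm:chains}
The map $c\mapsto(\rho_1,\dots,\rho_k)$ induces a bijection between the free $\Gamma$-orbits of multichains $\hat0=P_0\leq\dots\leq P_k=\hat1$ and the transitive factorisations $\pi=\rho_1\cdots\rho_k$ with $\sum_t|\rho_t|=n$. Under this bijection
\[
\rk P_t-\rk P_{t-1}=|\rho_t|,
\]
and the blocks of $P_t$ correspond to the orbits of the group generated by $\rho_1,\dots,\rho_t$.
\end{theorem}

\begin{proof}
Let $c$ have trivial stabiliser. By Lemma \ref{lem:stabiliser}, $X_t$ is obtained from $X_{t-1}$ by attaching one disc for each cycle $(m_1\,\cdots\,m_s)$ of $\rho_t$, along the $s$ disjoint arcs $b^{t-1}_{m_1},\dots,b^{t-1}_{m_s}$. This lowers the Euler characteristic by $s-1$ and joins the blocks of $m_1,\dots,m_s$. The last two statements follow. In particular, the factorisation is transitive and $\sum_t|\rho_t|=n$.

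\emph{Injectivity.} The complementary regions of $X_k$ are discs, each bounded by an arc $b^k_m$ and a segment of $\partial S$. Together with the blocks of $X_0$ and the pieces, they form a cell decomposition of $S$. By \eqref{eq:polygon}, its labelled cells and their attaching maps depend only on the factorisation. So for two multichains with trivial stabilisers and the same factorisation, we can build a homeomorphism carrying one to the other cell by cell, starting from the identity on $\partial S$.

\emph{Surjectivity.} Given a factorisation, start with $d$ oriented discs, the $m$-th having boundary $I_m\cup b^0_m$. For $t=1,\dots,k$, attach a polygon \eqref{eq:polygon} for each cycle of $\rho_t$. By induction we obtain oriented surfaces $Y_0\subset\dots\subset Y_k$. The boundary of $Y_t$ consists of the intervals $I_m$ and of arcs $b^t_m$ running from $I_m$ to $I_{\rho_1\cdots\rho_t(m)}$.

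The surface $Y_k$ is connected, by transitivity. It has Euler characteristic $d-n=\chi(S)$, and its boundary circles correspond to the cycles of $\pi$. By the classification of surfaces, there is a homeomorphism from $Y_k$ to a representative of $\hat1$ which preserves the orientation and the labelled intervals. The images of the $Y_t$ have no frontier circles, hence no inner complementary regions. So they define a multichain in $\NC(S,M)$. Its pieces are discs, and it has the given factorisation.
\end{proof}

In particular, the free orbits of maximal chains correspond to the transitive factorisations of $\pi$ into $n$ transpositions. It remains to decide which of these orbits lie in $\calb$.

\begin{lemma}\label{lem:monotone}
Let $c$ be a maximal chain with trivial stabiliser, and write $\rho_t=(i_t\,j_t)$ with $i_t<j_t$. Then $c\in\calb$ if and only if $j_1\leq\dots\leq j_n$.
\end{lemma}

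\begin{proof}
If $m$ is moved by one of $\rho_1,\dots,\rho_t$, then its block in $P_t$ has at least two marked points. Otherwise only bigons have been attached to its initial disc, and its block is trivial. Hence $m(P_t)=\max(j_1,\dots,j_t)$. Write $m$ for this number.

If $\rho_t$ fixes $m$, then $b^t_m$ and $b^{t-1}_m$ bound a bigon, so $b(P_t)\in P_{t-1}$.

Suppose that $\rho_t=(m'\,m)$. The groupoid $\Pi(P_t)$ is generated by $\Pi(P_{t-1})$ together with $b^t_m$ and $b^t_{m'}$. The quadrilateral \eqref{eq:polygon} expresses $b^t_{m'}$ in terms of $b^t_m$ and elements of $\Pi(P_{t-1})$. So if $b^t_m$ lay in $P_{t-1}$, we would have $\Pi(P_t)=\Pi(P_{t-1})$. Lemma \ref{lem:groupoid} and Theorem \ref{thm:reading} would then give $P_t=P_{t-1}$. Hence $b(P_t)\notin P_{t-1}$.

Thus $c\in\calb$ if and only if $j_t=\max(j_1,\dots,j_t)$ for all $t$.
\end{proof}

\begin{theorem}\label{thm:monotone}
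There is an isomorphism of $\Gamma$-modules
\[
H(S,M)\cong(\Z\Gamma)^{h(S,M)}\oplus\bigoplus_\lambda\Z[\Gamma/\Gamma_\lambda],
\]
where $h(S,M)$ is the number of transitive monotone factorisations of $\pi$ into $n$ transpositions, and each $\Gamma_\lambda$ contains a Dehn twist of infinite order.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:permutation} and decompose $\calb$ into orbits. By Theorem \ref{thm:chains} and Lemma \ref{lem:monotone}, exactly $h(S,M)$ of them are free. The stabilisers of the others are described by Lemma \ref{lem:stabiliser}.
\end{proof}

\begin{remark}
No non-zero element of $\Z\Gamma$ is fixed by an infinite subgroup. Hence $\Hom_\Gamma(H(S,M),\Z\Gamma)$ is a free right $\Z\Gamma$-module of rank $h(S,M)$. So the monotone Hurwitz number is an invariant of the module $H(S,M)$, independent of the chosen decomposition.
\end{remark}

In genus zero the three counts have closed forms.

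\begin{corollary}
Let $S$ have genus zero and $\ell$ boundary components, carrying $\mu_1,\dots,\mu_\ell\geq1$ marked points, so that $n=d+\ell-2$.
\begin{enumerate}[\rm(1)]
\item The number of free summands of $H(S,M)$ is
\[
\frac{(2d+\ell-3)!}{(2d)!}\prod_{j=1}^{\ell}\mu_j\binom{2\mu_j}{\mu_j}.
\]
\item The number of free orbits of maximal chains is
\[
n!\,d^{\,\ell-3}\prod_{j=1}^{\ell}\frac{\mu_j^{\mu_j}}{(\mu_j-1)!}.
\]
\item For $k\geq2$, the number of free orbits of multichains $\hat0=P_0\leq\dots\leq P_k=\hat1$ is
\[
k\,\frac{\big((k-1)d-1\big)!}{\big((k-1)d-\ell+2\big)!}\prod_{j=1}^{\ell}\mu_j\binom{k\mu_j-1}{\mu_j}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
These expressions count the transitive factorisations, of total length $d+\ell-2$, of a fixed permutation of cycle type $(\mu_1,\dots,\mu_\ell)$. The factors are, respectively, monotone transpositions \cite{GGN13}, arbitrary transpositions (Hurwitz's formula, see \cite{GJ97}), and $k$ arbitrary permutations \cite{BMS00}. Now apply Theorems \ref{thm:monotone} and \ref{thm:chains}.
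\end{proof}

For $\ell=1$ the group $\Gamma$ is trivial. The three numbers become $C_{d-1}$, $d^{d-2}$ and $\frac1d\binom{kd}{d-1}$, which are the formulas of Kreweras.

\end{document}
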